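\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof that Poisson Binomial Distributions\\ Are Properly Learnable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson Binomial Distribution (PBD) is the law of a sum of $n$ independent Bernoulli random variables. Daskalakis, Diakonikolas and Servedio proved that an unknown PBD can be learned to total variation distance $\eps$ from a number of samples that does not depend on $n$, in time quasilinear in $\log n$, even if the hypothesis must itself be a PBD. We give a short, self-contained proof of their main theorem, including its bit complexity bounds.

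Earlier proofs of the proper learning result treat small and large variance by different methods. They use a series expansion for the former and a limit theorem for the latter. Our proof starts from the Fourier estimator of Diakonikolas, Kane and Stewart and needs neither tool. A dimension count shows that $O(\log(1/\eps))$ distinct parameters reproduce the relevant Fourier coefficients exactly, and one rounding argument discretizes these parameters for every value of the variance.
\end{abstract}

\section{Introduction}

Picture a ferry that serves an island with $n$ residents. Every morning resident $i$ boards with probability $p_i$, independently of everyone else, and the crew writes down only the head count. How many mornings does it take to learn the distribution of this count? And can the crew quickly find probabilities $\hat p_1,\dots,\hat p_n$ that would explain it?

The head count $X=\sum_{i=1}^n X_i$, where the $X_i$ are independent Bernoulli variables with means $p_i$, follows a \emph{Poisson Binomial Distribution} (PBD) of order $n$. A learner receives $n$, $\eps$, $\delta$ and independent samples of $X$. With probability at least $1-\delta$ it must describe a distribution within total variation distance $\eps$ of $X$. It is \emph{proper} if that distribution is a PBD of order $n$, specified by its parameters.

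Daskalakis, Diakonikolas and Servedio \cite{DDS} showed that the number of mornings need not depend on the size of the island. The purpose of this paper is to prove their theorem from first principles in about three pages.

\subsection{Our results.}

\begin{theorem}[\bf Main Theorem]\label{thm:main}
Let $X$ be an unknown PBD of order $n$. There are two algorithms that, given $n,\eps,\delta$, draw $\tilde O(1/\eps^2)\cdot\log(1/\delta)$ samples from $X$ and, with probability at least $1-\delta$, output a succinct description of a distribution $\hat X$ over $\{0,\dots,n\}$ with $\dtv(\hat X,X)\le\eps$.
\begin{enumerate}
\item {\bf [Non-proper learning]} The first algorithm performs
\[\tilde O\big((1/\eps^2)\cdot\log n\cdot\log(1/\delta)\big)\]
bit operations.
\item {\bf [Proper learning]} The second algorithm performs
\[(1/\eps)^{O(\log(1/\eps))}\cdot\tilde O\big(\log n\cdot\log(1/\delta)\big)\]
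bit operations. Its hypothesis is a PBD whose parameter vector $\hat p\in[0,1]^n$ is given as a list of $O(\log(1/\eps))$ rational values with their multiplicities.
\end{enumerate}
\end{theorem}

This implies Theorem~1 of \cite{DDS}. That theorem has $1/\eps^3$ in place of $1/\eps^2$ in both bounds for Part~(1), a factor $\log^2(1/\delta)$ in the running time of Part~(1), and the exponent $O(\log^2(1/\eps))$ in Part~(2). The better dependence on $\eps$ stated here is already known \cite{DKSa,DKSb}. Our contribution is the proof, specifically that of Part~(2).

\subsection{Related work.}\label{sec:related}

For non-proper learning, \cite{DDS} combines Birg\'e's estimator for unimodal distributions, a translated Poisson approximation and a hypothesis test. Diakonikolas, Kane and Stewart \cite{DKSa} found a much simpler method, which estimates a few Fourier coefficients and inverts the transform. We use their method. Sections~\ref{sec:estimate} and~\ref{sec:fourier} are a version of their argument, proved in full here.

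Proper learning is the harder part, and we know of three proofs. Each has one argument for variance at most $\poly(1/\eps)$ and another for larger variance.
\begin{itemize}
\item For small variance, \cite{DDS} runs a tournament over the cover of Daskalakis and Papadimitriou \cite{DP}. That cover rests on two rounding stages and on a moment-matching theorem derived from Roos's Krawtchouk expansion. For large variance, \cite{DDS} uses a translated Poisson approximation obtained by Stein's method, and then converts it to a Binomial with at most $n$ trials.
\item In \cite{DKSa} the tournament is run over a smaller cover. A limit theorem from \cite{DDOST} handles large variance. For small variance, the logarithm of the Fourier transform is approximated by Taylor polynomials, roots near the unit circle are accounted for separately, and the cover is built by dynamic programming.
\item The work closest to ours is \cite{DKSb}. It introduced the plan of fitting a PBD with $O(\log(1/\eps))$ distinct parameters to estimated Fourier coefficients. For small variance, it shows that such a PBD exists by combining Riener's degree principle \cite{Rie} with a moment-matching lemma, which is proved by expanding the logarithm of the transform. Large variance again calls for a separate approximation. With further work and a solver for polynomial systems, \cite{DKSb} reaches time $(1/\eps)^{O(\log\log(1/\eps))}$, which is faster than ours.
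\end{itemize}

Two more of our ingredients have earlier sources. Lemma~\ref{lem:few} descends from Hoeffding's theorem \cite{Hoe} on extremal PBDs with a given mean, which Mattner \cite{Mat} extended to several moments. Riener and Schabert \cite{RS} proved the corresponding statement for arbitrary linear constraints on real-rooted polynomials, and our proof is their perturbation argument with the roots kept in $[0,1]$. The second step of Lemma~\ref{lem:list} uses a Fourier form of Le Cam's Poisson approximation \cite{LC}, proved in place, for the same purpose as the first rounding stage of \cite{DP}.

\subsection{Our approach.}

Once the location of a PBD and its scale $s$ (roughly its standard deviation) are known, it is determined up to distance $\eps$ by $O(\log(1/\eps))$ Fourier coefficients. So a proper learner only needs a short list of PBDs, one of which has about the right coefficients. Two observations produce such a list.

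First, \emph{moments can be bypassed}. A Fourier coefficient is a linear function of the distribution, and any $d$ linear functions can be matched exactly by a PBD with at most $d$ distinct parameters in $(0,1)$. We apply this fact to the Fourier coefficients themselves. There is then no series to expand or truncate.

Second, \emph{coarse rounding is harmless if the mean is restored afterwards}. Suppose two parameter vectors have the same sum and are at $\ell_1$ distance $\Delta$. The obvious coupling puts the two PBDs at expected distance at most $\sqrt\Delta$, and low frequencies do not notice a displacement much smaller than $s$. We may therefore round multiplicities in steps of about $s^2\cdot\poly(\eps)$. After capping the multiplicities at $s^2\cdot\poly(1/\eps)$, this leaves $\poly(1/\eps)$ choices for each, however large $s$ is. Thus large variance needs no argument of its own. All rounding takes place inside $[0,1]^n$, so the hypothesis automatically has order $n$.

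The proper learner goes through the list and returns the first entry that fits the estimates.

\subsection{Preliminaries.}\label{sec:prelim}

\paragraph{Distributions.} We write $[n]=\{0,\dots,n\}$ and $Y(x)=\Pr[Y=x]$, so that $\dtv(Y,Z)=\frac12\|Y-Z\|_1$. We may assume that $\eps$ and $\delta$ are powers of two and at most $1/2$. The notation $\tilde O$ suppresses factors polylogarithmic in its argument, and $\log n$ is read as $1$ when $n=1$.

\paragraph{Poisson Binomial Distributions.} Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. For $p\in[0,1]^n$ let $X_p=\sum_i\mathbf 1[U_i\le p_i]$. This is the PBD with parameters $p$. It has mean $\mu_p=\sum_ip_i$ and variance $\sum_ip_i(1-p_i)$, and its law does not depend on the order of the entries. For all $p,q\in[0,1]^n$,
\begin{equation}\label{eq:couple}
\E|X_p-X_q|\le|\mu_p-\mu_q|+\sqrt{\|p-q\|_1}
\qquad\text{and}\qquad
\big|\Var[X_p]-\Var[X_q]\big|\le\|p-q\|_1 .
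\end{equation}
The first bound holds because $X_p-X_q$ is a sum of independent terms with variances at most $|p_i-q_i|$. The second holds because $u(1-u)$ is $1$-Lipschitz on $[0,1]$.

\paragraph{Tail Bounds.} We use the inequalities of Chebyshev, Hoeffding and Bernstein \cite[Chapter 2]{BLM}. For a PBD $Y$ and $y>0$, the last of these reads
\[\Pr\big[|Y-\E[Y]|\ge y\big]\le2\exp\Big(-\frac{y^2}{2\Var[Y]+2y/3}\Big).\]

\paragraph{Bit Complexity.} Like \cite{DDS}, we use fast multiple-precision arithmetic. Arithmetic on $B$-bit numbers takes $\tilde O(B)$ bit operations. So does computing $B$ bits of $\pi$, of a square root, or of $\exp$, $\log$, $\sin$, $\cos$ or $\arctan$ on a fixed compact interval of its domain \cite{Bre}. With the usual argument reduction, the same bound covers computing $\zeta^b=\exp(b\log\zeta)$ to within $2^{-B}$, for a $B$-bit complex number $\zeta$ with $|\zeta|\le1$ and a $B$-bit integer $b\ge1$.

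\section{Learning a PBD from a few Fourier coefficients}

This section proves Theorem~\ref{thm:main}. Throughout, $\mu$ and $\sigma^2$ are the mean and variance of the target $X$, and
\[\ell=\lceil\log_2(20/\eps)\rceil\ge6,\qquad L=100\ell,\qquad\gamma=\eps/L .\]
The \emph{width} of a PBD $Y$ is $w(Y)=\sqrt{\ell(\Var[Y]+\ell)}$, which is at least $\ell$. The algorithm begins by finding integers $c$ and $s$ such that
\begin{equation}\label{eq:located}
|\mu-c|\le s/2\qquad\text{and}\qquad s/3\le w(X)\le s/2 .
\end{equation}
It then considers only hypotheses that meet a looser form of this condition.

\begin{definition}
A PBD $Y$ is \emph{admissible} if $|\E[Y]-c|\le s$ and $s/4\le w(Y)\le s$.
\end{definition}

Let $M=6s$ and $\omega=e^{2\pi\mathrm i/M}$. The Fourier coefficients of $Y$ are $\phi_Y(t)=\E[\omega^{tY}]$, for integers $t$ with $-M/2<t\le M/2$. Let $T$ be the set of these $t$ that satisfy $|t|\le L$. Note that
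\begin{equation}\label{eq:lip}
|\omega^{tx}-\omega^{ty}|\le(2\pi L/M)\,|x-y|=O(\ell/s)\cdot|x-y|\qquad(t\in T,\ x,y\in\Z).
\end{equation}

\noindent{\bf The Learning Algorithm.} Figure~\ref{fig:alg} shows both learners. They differ only in the last step.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\medskip
{\tt Learn}$(n,\eps,\delta)$
\begin{enumerate}
\item Let $c$ be the median of an odd number $O(\log(1/\delta))$ of samples.
\item Average $(x-x')^2/2$ over $1200$ fresh pairs of samples $x,x'$. Let $v$ be the median of $O(\log(1/\delta))$ such averages, and set $s=\lceil\sqrt{6\ell(v+\ell)}\,\rceil$.
\item Draw $m=O(\gamma^{-2}\log(L/\delta))$ fresh samples $x_1,\dots,x_m$. For each $t\in T$, let $h_t$ be $\frac1m\sum_j\omega^{tx_j}$, computed to within $\gamma/2$.
\item \emph{Non-proper version:} return $c$, $s$ and $(h_t)_{t\in T}$.

\emph{Proper version:} return the first candidate $r$ (Definition~\ref{def:cand}) such that $X_r$ is admissible and, for every $t\in T$, the value $\phi_{X_r}(t)$, computed to within $\gamma$, lies within $3\gamma$ of $h_t$. If there is none, return the zero vector.
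\end{enumerate}
\smallskip
\end{minipage}}
\caption{{\tt Learn}$(n,\eps,\delta)$}\label{fig:alg}
\end{figure}

\subsection{Estimating the location, the scale and the coefficients.}\label{sec:estimate}

\begin{lemma}\label{lem:estimate}
With probability at least $1-\delta$, condition \eqref{eq:located} holds and $|h_t-\phi_X(t)|\le\gamma$ for all $t\in T$.
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$. Then $X-X'$ has variance $2\sigma^2$ and is a sum of independent symmetric $\{0,\pm1\}$ variables, so $\E[(X-X')^4]\le2\sigma^2+12\sigma^4$. Hence $(X-X')^2/2$ has mean $\sigma^2$ and variance at most $3(\sigma^2+1)^2$. By Chebyshev's inequality, each average in Step~2 is within $(\sigma^2+1)/10$ of $\sigma^2$ with probability at least $3/4$. Likewise, each sample in Step~1 is within $2\sigma$ of $\mu$ with probability at least $3/4$. By Hoeffding's inequality, the medians $v$ and $c$ both obey these bounds with probability at least $1-\delta/2$.

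In that event $\ell(v+\ell)$ lies between $0.9\,w(X)^2$ and $1.1\,w(X)^2$. As $w(X)\ge6$, this gives $2w(X)\le s\le3w(X)$. Also $|\mu-c|\le2\sigma\le w(X)\le s/2$, so \eqref{eq:located} holds. Finally, apply Hoeffding's inequality to the real and imaginary parts of the at most $2L+1$ averages in Step~3. With probability at least $1-\delta/2$, all these averages are within $\gamma/2$ of their means $\phi_X(t)$.
\end{proof}

\subsection{The coefficients determine an admissible PBD.}\label{sec:fourier}

Let $W=\Z\cap(c-3s,c+3s]$, a window of $M$ integers. Define
\[H(x)=\frac1M\sum_{t\in T}h_t\,\omega^{-tx}\quad\text{for }x\in W,\qquad H(x)=0\quad\text{for }x\notin W.\]

\begin{lemma}[after \cite{DKSa,DKSb}]\label{lem:fourier}
If $Y$ is an admissible PBD and $|\phi_Y(t)-h_t|\le4\gamma$ for all $t\in T$, then $\|Y-H\|_1\le\eps/2$.
\end{lemma}

The reason is that $Y$ has little mass outside $W$, and $\phi_Y$ has little mass outside $T$.

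\begin{proof}
Admissibility gives $\Var[Y]\le s^2/\ell$ and $s\ge\ell$. So Bernstein's inequality with $y=2s$ yields $\Pr[Y\notin W]\le2e^{-\ell}$. Let $\bar Y$ be the element of $W$ congruent to $Y$ modulo $M$. It has the same Fourier coefficients as $Y$, and $\|Y-\bar Y\|_1\le4e^{-\ell}$.

For $u\in[0,1]$ and $|t|\le M/2$ we have
\[|1-u+u\omega^t|^2=1-4u(1-u)\sin^2(\pi t/M)\le\exp\big(-16u(1-u)t^2/M^2\big).\]
Multiply this over the parameters of $Y$. Since $w(Y)\ge M/24$, we have $\Var[Y]\ge M^2/(576\ell)-\ell$, and so
\[|\phi_Y(t)|\le\exp\big(-8\Var[Y]\,t^2/M^2\big)\le\exp\big(2\ell-t^2/(72\ell)\big).\]
This is at most $e^{-|t|}$ when $|t|>L$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[\|\bar Y-H\|_1^2\le M\|\bar Y-H\|_2^2=\sum_{t\in T}|\phi_Y(t)-h_t|^2+\sum_{t\notin T}|\phi_Y(t)|^2\le16\gamma^2(2L+1)+e^{-2L}.\]
As $L\ge600$, the first term on the right is at most $(\eps/4)^2$. Therefore $\|Y-H\|_1\le\eps/4+5e^{-\ell}\le\eps/2$.
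\end{proof}

\subsection{A short list of candidates.}\label{sec:list}

We start with the exact step, which is an analogue of Carath\'eodory's theorem for PBDs.

\begin{lemma}[after \cite{Hoe,RS}]\label{lem:few}
Let $X$ be a PBD of order $n$ and let $f_1,\dots,f_d:[n]\to\R$. There is a vector $p\in[0,1]^n$ with at most $d$ distinct values in $(0,1)$ such that $\E[f_j(X_p)]=\E[f_j(X)]$ for all $j$.
\end{lemma}

\begin{proof}
The vectors that satisfy the $d$ equations form a nonempty compact set. Choose $p$ in this set to maximize $\sum_xX_p(x)^2$. Suppose that $d+1$ of its entries, say $p_1,\dots,p_{d+1}$, are distinct and lie in $(0,1)$. Let $\alpha=(\alpha_1,\dots,\alpha_{d+1})$ be their elementary symmetric functions, and hold the other entries fixed. The polynomial identity
\[\sum_{x\in[n]}X_p(x)(1+z)^x=\prod_{i=1}^n(1+p_iz)=(1+\alpha_1z+\dots+\alpha_{d+1}z^{d+1})\prod_{i>d+1}(1+p_iz)\]
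shows that the law of $X_p$ is an injective affine function of $\alpha$.

The polynomial $\prod_{i\le d+1}(y-p_i)=y^{d+1}-\alpha_1y^d+\alpha_2y^{d-1}-\cdots$ changes sign $d+1$ times in $(0,1)$, and it still does after a small change of $\alpha$. So every point of $\R^{d+1}$ near $\alpha$ also comes from $d+1$ parameters in $(0,1)$. Our $d$ equations are affine in these $d+1$ coordinates, so they hold along a line through $\alpha$. On that line the objective is strictly convex, and so it has no local maximum at $\alpha$. This contradicts the choice of $p$.
\end{proof}

We now discretize. For a sufficiently large absolute constant $C$, put
\[d=2|T|+2=O(\ell),\qquad k=\lceil C\ell^2/\gamma\rceil,\qquad N=ks^2,\qquad g=\lceil s^2/k^2\rceil .\]
A \emph{block} of length $b$ and value $u$ is a group of $b$ entries equal to $u$. In the next definition, vectors that differ only in the order of their entries are identified.

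\begin{definition}\label{def:cand}
A \emph{template} is a vector $q\in[0,1]^n$ made up of at most $d$ blocks, $a$ further ones, and zeros, where
\begin{itemize}
\item[(i)] the value of each block is a multiple of $1/k^3$;
\item[(ii)] the length of each block is a multiple of $g$ and is at most $N$; and
\item[(iii)] $a$ is a multiple of $g$ and $|a-c|\le(d+2)N$.
\end{itemize}
A \emph{candidate} is obtained from a template $q$ and an integer $j$ with $|j|\le k^2$. It is the point $r$ on the segment from $q$ to $(1,\dots,1)$ whose sum $\mu_r$ is closest to $c+js/k^2$.
\end{definition}

Since $N/g\le k^3$, a candidate is specified by at most $2d+2$ numbers with $\poly(k)$ choices each. So there are $k^{O(d)}=(1/\eps)^{O(\log(1/\eps))}$ candidates, whatever the values of $n$ and $s$.

\begin{lemma}\label{lem:list}
If \eqref{eq:located} holds, then there is a candidate $r$ such that $X_r$ is admissible and $|\phi_{X_r}(t)-\phi_X(t)|\le\gamma$ for all $t\in T$.
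\end{lemma}

\begin{proof}
We change $X$ in three steps, keeping track of its mean, its variance and its coefficients on $T$. The constants in $O(\cdot)$ do not depend on $C$.

\medskip\noindent{\bf Few blocks.} Apply Lemma~\ref{lem:few} to the $d$ functions $x$, $x^2$, $\mathrm{Re}\,\omega^{tx}$ and $\mathrm{Im}\,\omega^{tx}$, where $t\in T$. We get a vector made up of at most $d$ blocks, together with ones and zeros. None of the tracked quantities changes.

\medskip\noindent{\bf Short blocks.} Consider a block of length $b>N$ and value $u\le1/2$. Its sum $\lambda=bu$ satisfies $\lambda\le2bu(1-u)\le2\sigma^2\le s^2/\ell\le N$. Replace it by a block of length $N$ and value $\lambda/N$, and $b-N$ zeros. This preserves the mean and changes the variance by at most $\lambda^2/N\le s^2/k$.

Fix $t\in T$ and let $z=\omega^t-1$. Then $\mathrm{Re}\,z\le0$, and $|z|=O(\ell/s)$ by \eqref{eq:lip}. The numbers $1+\lambda z/b$ and $e^{\lambda z/b}$ lie in the unit disc and differ by at most $|\lambda z/b|^2/2$. Hence
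\[\big|(1+\lambda z/b)^b-e^{\lambda z}\big|\le\frac{\lambda^2|z|^2}{2b}\le\frac{\lambda^2|z|^2}{2N}=O(1/k),\]
and the same holds with $N$ in place of $b$. So the factor that this block contributes to the coefficient at $t$ changes by $O(1/k)$. The other factors have modulus at most $1$.

A long block with $u>1/2$ is treated in the same way, with the roles of $0$ and $1$ exchanged. Let $p$ be the vector obtained once every long block has been replaced. It has $\mu_p=\mu$. The variance has changed by $O(\ell s^2/k)$, and each coefficient by $O(\ell/k)$.

\medskip\noindent{\bf Rounding and restoring the mean.} Round each block value of $p$ down to a multiple of $1/k^3$. Round each block length, and the number of ones, down to a multiple of $g$, each time by setting at most $g-1\le s^2/k^2$ entries to zero. Call the result $q$. The number of ones in $p$ is between $\mu-dN$ and $\mu$, and $g+s/2\le2N$, so $q$ is a template. Moreover,
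\[\mu-\mu_q=\|p-q\|_1\le dN/k^3+(d+1)s^2/k^2=O(\ell s^2/k^2).\]
Choose $j$ so that $c+js/k^2$ is nearest to $\mu$. Since $\mu_q\le\mu\le n$, the candidate $r$ given by $q$ and $j$ has $|\mu_r-\mu|\le s/k^2$. Since $r\ge q$ entrywise, $\|r-q\|_1=\mu_r-\mu_q$, and therefore $\|p-r\|_1=O(\ell s^2/k^2)$. By \eqref{eq:couple}, passing from $p$ to $r$ changes the variance by $O(\ell s^2/k^2)$. By \eqref{eq:lip} and \eqref{eq:couple}, it changes each coefficient on $T$ by at most
\[O(\ell/s)\cdot\E|X_p-X_r|\le O(\ell/s)\cdot\big(s/k^2+O(\sqrt\ell\,s/k)\big)=O(\ell^{3/2}/k).\]

Over the three steps, each coefficient has changed by $O(\ell^{3/2}/k)$, the mean by at most $s/k^2$, and the squared width by $O(\ell^2s^2/k)$. For large $C$ these amounts are at most $\gamma$, $s/2$ and $s^2/25$ respectively. Since $\frac19-\frac1{25}>\frac1{16}$ and $\frac14+\frac1{25}<1$, condition \eqref{eq:located} shows that $X_r$ is admissible.
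\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}

Steps 1--3 draw $\tilde O(1/\eps^2)\cdot\log(1/\delta)$ samples. The integers $c$ and $s$ always have $O(\log(n/\eps))$ bits. The main cost of these steps is evaluating the $m|T|$ numbers $\omega^{tx_j}$, each in time $\tilde O(\log(n/\eps))$ after reducing $tx_j$ modulo $M$. So they fit within the time bound of Part~(1). For correctness, assume that the event of Lemma~\ref{lem:estimate} occurs. Then $X$ is admissible, and Lemma~\ref{lem:fourier} gives $\|X-H\|_1\le\eps/2$.

\medskip\noindent{\bf Part (1).} Let $G(x)=\max\{\mathrm{Re}\,H(x),0\}$ for $x\in[n]$. The output describes the distribution $\hat X=G/\|G\|_1$. Since $|G(x)-X(x)|\le|H(x)-X(x)|$ on $[n]$, we have $\|G-X\|_1\le\eps/2$. It follows that $\|\hat X-G\|_1=\big|1-\|G\|_1\big|\le\eps/2$, and so $\dtv(\hat X,X)\le\eps/2$.

\medskip\noindent{\bf Part (2).} The candidate of Lemma~\ref{lem:list} has coefficients within $2\gamma$ of the $h_t$, so it passes the test in Step~4. If $r$ is any candidate that passes, then $X_r$ is admissible and its coefficients are within $4\gamma$ of the $h_t$. By Lemma~\ref{lem:fourier}, $\|X_r-H\|_1\le\eps/2$, and so $\dtv(X_r,X)\le\eps/2$.

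It remains to bound the cost of Step~4. A candidate is stored as at most $d+2$ pairs $(b,u)$ of a length and a rational value, each with $O(\log(n/\eps))$ bits. Its mean and squared width are rational, so admissibility is checked exactly. Each coefficient is a product of at most $d+2$ powers $\zeta^b$, where $\zeta=1-u+u\omega^t$ and $b\le n$. The map $\zeta\mapsto\zeta^b$ is $n$-Lipschitz on the unit disc, so $O(\log(n/\eps))$ bits of precision suffice. By Section~\ref{sec:prelim}, each power then costs $\tilde O(\log(n/\eps))$ bit operations. Multiplying by $(d+2)|T|$ and by the number of candidates gives $(1/\eps)^{O(\log(1/\eps))}\cdot\tilde O(\log n)$. \qed

\begin{remark}
The hypothesis of Part~(1) can be turned into an explicit histogram within the same time bound. By \eqref{eq:lip} and $|h_t|\le2$, the function $G$ is $(26L^2/M^2)$-Lipschitz on $W\cap[n]$. Cut this set into $\tilde O(1/\eps)$ intervals of at most $\lceil\eps M/L^3\rceil$ points. On each interval, replace $G$ by a nonnegative rational within $\eps/(4M)$ of its value at the left end. This moves $G$ by at most $26\eps/L+\eps/4\le\eps/2$ in $\ell_1$. After exact normalization, the result is within total variation distance $\eps$ of $X$.
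\end{remark}

\begin{remark}
The same lemmas yield a small cover of all PBDs of order $n$. Every such PBD satisfies \eqref{eq:located} for one of $O(n)$ pairs $(c,s)$: take $s$ of the form $2^j$ or $3\cdot2^j$, and take $c$ to be a multiple of $s$. By Lemmas~\ref{lem:fourier} and~\ref{lem:list} with $h_t=\phi_X(t)$, the candidates for these pairs form a proper $\eps$-cover of size $n\cdot(1/\eps)^{O(\log(1/\eps))}$. This recovers the size bound of \cite{DKSa} for PBDs.
\end{remark}

\section{Conclusion and open problems}

Both parts of the theorem of \cite{DDS} follow from one set of Fourier estimates. Making the hypothesis proper takes only a dimension count and a rounding argument. Listing a cover cannot give polynomial time, because covers of PBDs need size $(1/\eps)^{\Omega(\log(1/\eps))}$ once $n=\Omega(\log(1/\eps))$ \cite{DKSa}. As far as we know, the question raised in \cite{DKSb} of proper learning in time polynomial in $1/\eps$ is still open. It would also be interesting to know whether Lemma~\ref{lem:few}, applied directly to Fourier coefficients, can shorten the proof of the $(1/\eps)^{O(\log\log(1/\eps))}$ bound in that paper.

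\begin{thebibliography}{DDOST13}

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Bre76]{Bre} R.~P. Brent. Fast multiple-precision evaluation of elementary functions. \emph{J. ACM}, 23:242--251, 1976.

\bibitem[DDOST13]{DDOST} C.~Daskalakis, I.~Diakonikolas, R.~O'Donnell, R.~A. Servedio and L.-Y. Tan. Learning sums of independent integer random variables. In \emph{FOCS}, 2013.

\bibitem[DDS12]{DDS} C.~Daskalakis, I.~Diakonikolas and R.~A. Servedio. Learning Poisson binomial distributions. In \emph{STOC}, 2012. Full version: arXiv:1107.2702.

\bibitem[DKS16a]{DKSa} I.~Diakonikolas, D.~M. Kane and A.~Stewart. Optimal learning via the Fourier transform for sums of independent integer random variables. In \emph{COLT}, 2016. arXiv:1505.00662.

\bibitem[DKS16b]{DKSb} I.~Diakonikolas, D.~M. Kane and A.~Stewart. Properly learning Poisson binomial distributions in almost polynomial time. In \emph{COLT}, 2016. arXiv:1511.04066.

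\bibitem[DP15]{DP} C.~Daskalakis and C.~Papadimitriou. Sparse covers for sums of indicators. \emph{Probab. Theory Related Fields}, 162, 2015. arXiv:1306.1265.

\bibitem[Hoe56]{Hoe} W.~Hoeffding. On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.}, 27:713--721, 1956.

\bibitem[LC60]{LC} L.~Le~Cam. An approximation theorem for the Poisson binomial distribution. \emph{Pacific J. Math.}, 10:1181--1197, 1960.

\bibitem[Mat22]{Mat} L.~Mattner. Extreme expectations of Bernoulli convolutions given their first few moments are attained at shifted convolutions of as few binomials. Preprint, 2022.

\bibitem[Rie12]{Rie} C.~Riener. On the degree and half-degree principle for symmetric polynomials. \emph{J. Pure Appl. Algebra}, 216:850--856, 2012.

\bibitem[RS22]{RS} C.~Riener and R.~Schabert. Linear slices of hyperbolic polynomials and positivity of symmetric polynomial functions. arXiv:2203.08727, 2022.

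\end{thebibliography}

\end{document}
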